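\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\Khr}{\widetilde{\mathit{Kh}}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\parindent0em
\parskip0.4em

\title{Two-torsion in the Khovanov homology of twist families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
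We prove asymptotic forms of two open statements about Khovanov homology. Shumakovitch conjectured that every link has $2$-torsion unless it is built from unknots and Hopf links. Kotelskiy, Watson, and Zibrowius asked whether the rational Bar-Natan homology of every non-trivial knot has a summand $\Q[h]/(h)$. We show that both conclusions hold for the link obtained by adding $n$ full twists to the closure of a $c$-crossing tangle, as soon as $|n|\geq 3c+3$.

The one hypothesis is that annular Khovanov homology detects the number of twisted strands, which is at least two. This holds if the strands are coherently oriented or if the twisting disc is taut, and conjecturally whenever the number of strands is minimal. For coherent strands the number of summands grows at least linearly in $|n|$. We do not settle either statement for all links.
\end{abstract}

\maketitle

\section{Introduction}

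\subsection{Torsion}
The integral Khovanov homology of a link is torsion-free if the link is a \emph{forest of unknots}, meaning that it is made from unknots and Hopf links by disjoint unions and connected sums. Shumakovitch conjectured that every other link has $2$-torsion, and proved this for alternating links \cite{Sh}. Asaeda-Przytycki \cite{AP} and Przytycki-Sazdanovi\'c \cite{PS} treated many adequate and semi-adequate links, Gujral-Wang \cite{GW} treated knots of unknotting number one, and Cheng \cite{Ch1} treated semi-adequate knots. Very recently Cheng proved the conjecture for all knots \cite{Ch2}. For links of several components it remains open.

There is a stronger statement in characteristic zero. The reduced Bar-Natan homology of a based link over a field $\F$ is a module over $\F[h]$. If it has a summand $\Q[h]/(h)$ when $\F=\Q$, then the link has $2$-torsion. Kotelskiy, Watson, and Zibrowius asked whether every non-trivial knot has such a summand \cite[Question 9.4]{KWZ}. Cheng's argument produces a summand $\F_2[h]/(h)$, but it depends on working in characteristic two, and over $\Q$ the question is open even for knots (see \cite[Remark 2.2]{Ch2}).

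\subsection{Twisting}
Let $L\subset S^3$ be a link, and let $\Delta$ be a disc whose interior meets $L$ transversely in $k\geq 2$ points and whose boundary misses $L$. Cutting along $\Delta$ exhibits $L$ as the closure of a $(k,k)$-tangle $T$. We fix a diagram of $T$ and write $c$ for its number of crossings. Adding $n\in\Z$ full twists at $\Delta$ gives a link $L_n$, and these links form the \emph{twist family} of $(L,\Delta)$.

The link $L$ lies in the solid torus complementary to $\partial\Delta$, so it has an annular Khovanov homology \cite{APS}, supported in annular degrees at most $k$.

\begin{definition}
The disc $\Delta$ is \emph{sharp over $\F$} if the annular Khovanov homology of $L$ with coefficients in $\F$ is non-zero in annular degree $k$. It is \emph{coherent} if $L$ can be oriented so that all $k$ intersections have the same sign. It is \emph{taut} if $2g(\Sigma)+|\Sigma\cap L|\geq k$ for every connected Seifert surface $\Sigma$ of $\partial \Delta$ transverse to $L$.
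\end{definition}

Coherent discs and taut discs are sharp over every field (Proposition \ref{prop:sharp}). In particular this applies whenever $k\leq 3$ and $k$ is minimal among discs with the given boundary. Grigsby's categorified wrapping conjecture \cite[Conjecture 1.2]{Ma} predicts that every disc with $k$ minimal is sharp. The analogous conjecture for the Kauffman bracket has been disproved by Ren \cite{Re}, but his example satisfies the categorified one.

\subsection{Results}
We show that a counterexample to either statement can occur only in an explicit finite part of the twist family of a sharp disc.

\begin{theorem}\label{thm:torsion}
If $\Delta$ is sharp over $\F_2$, then $\Kh(L_n;\Z)$ contains an element of order $2$ whenever $|n|\geq 3c+3$.
\end{theorem}

\begin{theorem}\label{thm:bars}
Let $\F$ be a field of characteristic different from $2$, and base $L_n$ on any of the twisted strands.
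\begin{enumerate}
\item If $\Delta$ is sharp over $\F$, then the reduced Bar-Natan homology of $L_n$ has a summand $\F[h]/(h)$ whenever $|n|\geq 3c+3$.
\item If $\Delta$ is coherent, then there are at least $\lfloor |n|/(3c+3)\rfloor$ such summands, and $\Kh(L_n;\Z)$ has at least this many cyclic summands of order a power of $2$.
\end{enumerate}
\end{theorem}

For knots Theorem \ref{thm:torsion} is contained in \cite{Ch2}, while Theorem \ref{thm:bars} is not. No positivity or adequacy is asked of $T$, and it may have closed components. We stress that these theorems fall short of the two open statements, since they say nothing about small $|n|$.

For large $|n|$, one end of $\Kh(L_n)$ is computed by replacing the twists with a categorified Jones-Wenzl projector; this is due to Rozansky \cite{Ro}. When $T$ is a braid the result is just the stable homology of a torus link. For other tangles it is assembled from many copies of that homology, and the difficulty is that their torsion might all cancel. If $\Delta$ is not coherent, a sign computation prevents this. If $\Delta$ is coherent, we use the quadratic relations among the endomorphisms of the projector which were predicted by Gorsky-Oblomkov-Rasmussen \cite{GOR} and established in a weak form by Hogancamp \cite{Ho}. Our main observation is that, if all the torsion cancelled, these relations would force the periodicity operator of the projector to square to zero. A trace argument shows that it is not even nilpotent.

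\subsection{Plan of the paper}
In Section \ref{sec:stable} we restate the problem in terms of the basepoint action, collect what we need about the projector, and introduce the stable complex of a twist family. In Section \ref{sec:obstructions} we show that the basepoint does not act freely on the homology of this complex, and deduce the theorems. Section \ref{sec:examples} gives examples, including an application to colored Khovanov homology, and ends with a conjecture.

\section{The stable complex of a twist family}\label{sec:stable}

\subsection{Gradings and conventions}
In this section $\F$ is any field unless we say otherwise, and $A=\F[X]/(X^2)$. We use Bar-Natan's category of crossingless $(k,k)$-tangles and dotted cobordisms \cite{BN1} over $\F$, in which a sphere is $0$, a dotted sphere is $1$, two dots are $0$, and necks may be cut. A torus then evaluates to $2$. We write $\otimes$ for stacking and $\one$ for the identity tangle. A \emph{turnback} in a tangle is an arc with both endpoints at the top or both at the bottom. There are always as many of the one kind as of the other.

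Differentials raise the homological degree by one, and `degree' means homological degree. We mostly suppress quantum shifts. For a tangle diagram $D$ with $m$ crossings, $\br{D}$ denotes its Bar-Natan complex, shifted to lie in degrees $-m,\ldots,0$. For a complex $M$ of $(k,k)$-tangles, $\tr(M)$ is the complex of vector spaces obtained by closing up in the plane and applying Khovanov's TQFT. There are evident isomorphisms $\tr(M\otimes M')\cong\tr(M'\otimes M)$ and $\Hom(\one,M)\cong\tr(M)$.

Let $\tau$ be the negative full twist on $k$ strands. The degree $0$ term of $\br{\tau^n}$, for $n\geq0$, is $\one$, and all its other terms have turnbacks. We take $L_n$ to be the closure of $\tau^nT$. For $n\geq 0$ we grade $\Kh(L_n;\F)$ as the homology of $\tr(\br{\tau^n}\otimes\br{T})$.

\subsection{The basepoint action}
A basepoint on a link $J$ makes each $\Kh^i(J;\F)$ into an $A$-module. Such a module is free exactly when $\ker X=\im X$. We write $\delta^i(J;\F)$ for the dimension of $\ker X/\im X$ in degree $i$. The following is known; compare \cite{GW} and \cite[Section 2.1]{Ch2}.

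\begin{lemma}\label{lem:dictionary}
Suppose that $\F$ does not have characteristic $2$. Each summand $\F[h]/(h)$ of the reduced Bar-Natan homology of $J$ contributes $1$ to $\delta^i(J;\F)$ in each of two adjacent degrees, and there are no other contributions. Moreover
\[ \dim\Kh^i(J;\F_2)-\dim\Kh^i(J;\Q)\geq\delta^i(J;\Q). \]
Hence $\Kh(J;\Z)$ has at least as many cyclic summands of order a power of $2$ as there are summands $\Q[h]/(h)$.
\end{lemma}

\begin{proof}
The unreduced Khovanov complex is obtained from the reduced Bar-Natan complex by the base change $\F[h]\to A$ sending $h$ to $\pm2X$ \cite[Corollary 2.18]{ILM}. Up to homotopy, the latter complex is a sum of copies of $\F[h]$ and of two-term complexes $h^m\colon\F[h]\to\F[h]$ with $m\geq1$. After base change all these have free homology, except when $m=1$. In that case the homology is $\F$ in each of the two degrees.

This proves the first claim, and also that $\dim\Kh^i(J;\Q)=2\dim\Khr^i(J;\Q)-\delta^i(J;\Q)$. On the other hand $\dim\Kh^i(J;\F_2)=2\dim\Khr^i(J;\F_2)$ by \cite{Sh}. The remaining claims now follow from the universal coefficient theorem.
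\end{proof}

\subsection{The projector}
Let $P$ be the Cooper-Krushkal projector on $k$ strands \cite{CK}, in the convention of \cite{Ho}. It is defined over $\Z$ and lies in non-positive degrees. Its degree $0$ term is $\one$, and all its other terms have turnbacks. If $a$ is a crossingless tangle with a turnback, then $a\otimes P$ and $P\otimes a$ are contractible. Precomposing with the inclusion $\iota\colon\one\to P$ gives a homotopy equivalence
\[ \End(P)\simeq\Hom(\one,P)\cong\tr(P). \]
The algebra $E=H^*(\End(P))$ is graded commutative \cite{Ho}, and it acts on $H^*(\tr(P\otimes M))$ for every bounded complex $M$. We rely on the following description of it, in which bidegrees are written as (homological, quantum).

\begin{proposition}[Hogancamp \cite{Ho}]\label{prop:hog}
Over $\Z$ there is an action of $\Z[u_1,\ldots,u_k]$ on a model of $P$, where $u_1$ is a dot and $u_j$ has bidegree $(2-2j,2j)$. The complex $\End(P)$ is equivariantly homotopy equivalent to
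\[ W=\Z[u_1,\ldots,u_k]/(u_1^2)\otimes\Lambda[\xi_2,\ldots,\xi_k], \]
where $\xi_j$ has bidegree $(1-2j,2j+2)$, and where the differential is $\Z[u_1,\ldots,u_k]$-linear with $d(1)=0$ and
\[ d(\xi_j)\in 2u_1u_j+\Z[u_2,\ldots,u_{j-1}]. \]
\end{proposition}

We need no information about the differential on products of the $\xi_j$.

\begin{lemma}\label{lem:E}
The algebra $E$ has the following properties.
\begin{enumerate}
\item It lies in non-positive degrees, and $E^0=\F[u_1]/(u_1^2)$.
\item The dots at the $i$th top and bottom endpoints of $P$ define the same class $X_i$, and $X_i=-X_{i+1}$. In particular $X_i=\pm u_1$.
\item For $2\leq j\leq k$, the class $2u_1u_j$ is a linear combination of products $u_au_b$ with $2\leq a,b\leq j-1$ and $a+b=j+1$.
\item No power of $u_k$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) can be read off from $W$, and it shows that the identity of $P$ corresponds to $\pm1\in W$.

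For (2) we precompose with $\iota$, which commutes with dots at endpoints. The top and bottom dots agree on $\one$. By neck-cutting, $X_i+X_{i+1}\in\End(\one)$ factors through the Temperley-Lieb generator $e_i$. Since $\Hom(e_i,P)\cong\tr(e_i\otimes P)$ is acyclic, $\iota(X_i+X_{i+1})$ is null-homotopic.

For (3), note that the two gradings of each $u_a$ add up to $2$. So the monomials having the same bidegree as $u_1u_j$ are the $u_au_b$ with $a+b=j+1$.

For (4), give bidegree $(i,q)$ the weight $2ki+(2k-2)q$. Then $u_j$ has weight $4(k-j)\geq0$ and $\xi_j$ has weight $4(k-j)+2k-4\geq0$, so $W$ has nothing of negative weight. The differential raises weight by $2k$. The powers of $u_k$ have weight $0$, and therefore are not boundaries in $W\otimes\F$.
\end{proof}

\subsection{Stabilization}

\begin{definition}
The \emph{stable complex} of the twist family is $S=\tr(P\otimes\br{T})$. We make it a complex of $A$-modules by letting $X$ be the dot at any chosen endpoint of $T$.
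\end{definition}

By Lemma \ref{lem:E}(2), $X$ acts on $H^*(S)$ as $\pm u_1$. The next lemma is a form of Rozansky's theorem \cite{Ro}. We include the proof in order to fix the range.

\begin{lemma}\label{lem:stable}
For $n\geq0$ and $i>-(2k-2)n$ there is an isomorphism of $A$-modules $\Kh^i(L_n;\F)\cong H^i(S)$.
\end{lemma}

\begin{proof}
The inclusions of $\one$ into $P$ and into $\br{\tau^n}$ give $A$-linear injections
\[ \tr(\br{\tau^n}\otimes\br{T})\longrightarrow\tr(\br{\tau^n}\otimes P\otimes\br{T})\longleftarrow S. \]
The right-hand map is a quasi-isomorphism because $P$ kills turnbacks. Let $Q$ be the cokernel of the left-hand map. It is enough to show that $H^i(Q)=0$ for $i\geq-(2k-2)n$.

Consider $\tau^n$ with a turnback attached to two adjacent strands. Orient one of these two strands against the other $k-1$ strands. The diagram then has $(2k-2)n$ positive crossings. Pulling the turnback through the twists leaves $n$ negative full twists on $k-2$ parallel strands, with no positive crossings. Now $\br{D}$ is the invariant complex of an oriented diagram $D$ shifted down by the number of positive crossings. So for any crossingless $a$ with a turnback, $\br{\tau^n}\otimes a$ is homotopy equivalent to a complex in degrees at most $-(2k-2)n$.

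Filter $Q$ by the degree in $P$. This filtration is finite in each total degree. Its layers are sums of complexes $\tr(\br{\tau^n}\otimes a\otimes\br{T})$, with $a$ as above, shifted down by at least $1$. The claim follows.
\end{proof}

\subsection{Non-vanishing}
Let $\Phi$ be the functor that closes a crossingless tangle around the annulus, applies the annular TQFT, and takes the part of annular degree $k$ (compare \cite{GrW}). It sends tangles with turnbacks to $0$, and it sends $\one$ together with $\ell$ circles to $A^{\otimes\ell}$. We put
\[ V(T)=H^*(\Phi\br{T}), \]
so that $\Delta$ is sharp over $\F$ exactly when $V(T)\neq0$.

\begin{lemma}\label{lem:nonzero}
If $V(T)=0$ then $H^*(S)=0$. Otherwise $H^m(S)\neq0$ for some $-c\leq m\leq0$.
\end{lemma}

\begin{proof}
By delooping and Gaussian elimination \cite{BN2}, $\br{T}$ is homotopy equivalent to a complex $M$ of circleless tangles, in degrees $-c,\ldots,0$, whose differential has no invertible entry. Entries between copies of $\one$ are then polynomials in the dots without constant term. So $\Phi(M)$ has zero differential, and $V^r(T)$ is the multiplicity space of $\one$ in $M^r$.

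Filtering $\tr(P\otimes M)$ by the degree in $M$ gives a spectral sequence converging to $H^*(S)$, whose first page is $V^r(T)\otimes E^s$ in position $(r,s)$. This proves the first claim. For the second, take $m$ maximal with $V^m(T)\neq0$. As $E^s=0$ for $s>0$, we find that $H^m(S)$ is the cokernel of a map
\[ V^{m-1}(T)\otimes E^0\longrightarrow V^m(T)\otimes E^0. \]
The entries of this map are multiples of $u_1$, so the cokernel is non-zero.
\end{proof}

\section{Two obstructions to freeness}\label{sec:obstructions}
The disc $\Delta$ is coherent exactly when $T$ has no turnback, and we treat the two possibilities separately. Until Subsection \ref{subsec:proofs} we assume that the characteristic of $\F$ is not $2$.

\subsection{Tangles with a turnback}

\begin{proposition}\label{prop:turnback}
If $T$ has a turnback, then $X$ acts as zero on $H^*(S)$.
\end{proposition}

\begin{proof}
Let $\gamma$ be an arc of $T$ joining the top endpoints $i<j$, and let $m$ be the number of times that $\gamma$ passes through a crossing. Self-crossings of $\gamma$ are counted twice. Modulo $2$, any other component of $T$ crosses $\gamma$ as many times as it has top endpoints strictly between $i$ and $j$. Hence $m\equiv j-i-1\pmod 2$.

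Moving a dot along a strand through a crossing changes its sign, up to a homotopy supported at that crossing \cite{HN,BLS}. So $X_i=(-1)^{j-i-1}X_j$ on $H^*(S)$. But Lemma \ref{lem:E}(2) gives $X_i=(-1)^{j-i}X_j$. Therefore $2X_i=0$, and $X=\pm X_i$.
\end{proof}

\subsection{Coherent tangles}
Without a turnback $X$ need not vanish, and we must look further into the complex. We first see what freeness would imply for the operators $u_j$.

\begin{lemma}\label{lem:square}
If $H^s(S)$ is a free $A$-module for all $s$ with $i-4k+4\leq s\leq i$, then $u_k^2$ annihilates $H^i(S)$.
\end{lemma}

\begin{proof}
We prove the following by induction on $j=2,\ldots,k$, for all $t$ at once.
\begin{quote}
$(*_j)$ If $H^s(S)$ is free for $t-2j+2\leq s\leq t$, then $u_1u_j$ annihilates $H^t(S)$.
\end{quote}
Let $z\in H^t(S)$. By Lemma \ref{lem:E}(3) it is enough to show that $u_au_bz=0$ whenever $2\leq a,b\leq j-1$ and $a+b=j+1$. For $j=2$ there is nothing to check. For $j>2$, we have $u_1u_bz=0$ by $(*_b)$. Since $H^{t-2b+2}(S)$ is free, $u_bz=u_1z'$ for some $z'\in H^{t-2b+2}(S)$. Now $(t-2b+2)-2a+2=t-2j+2$, so $(*_a)$ applies to $z'$ and gives
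\[ u_au_bz=u_1u_az'=0. \]
This completes the induction.

Finally let $z\in H^i(S)$. By $(*_k)$ and freeness, $u_kz=u_1z'$ with $z'\in H^{i-2k+2}(S)$. Applying $(*_k)$ to $z'$ gives $u_k^2z=u_1u_kz'=0$.
\end{proof}

Next we produce a class that no power of $u_k$ kills. The device is familiar from modular representation theory \cite{BC}: if an object has invertible dimension, then the unit is a summand of its tensor product with its dual. Put
\[ \chi(T)=\sum_r(-1)^r\dim\Phi(\br{T}^r)\in\Z. \]

\begin{lemma}\label{lem:euler}
If $T$ has no turnback and has $\ell$ closed components, then $\chi(T)=\pm2^\ell$.
\end{lemma}

\begin{proof}
Since $\chi(T)$ is the Euler characteristic of $V(T)$, it is an isotopy invariant up to sign. Changing a crossing exchanges the two smoothings of that crossing, and so changes only the sign of $\chi(T)$. By isotopy and crossing changes we can turn $T$ into a braid together with $\ell$ split unknotted circles. Exactly one resolution of such a diagram has no turnback, and it contributes $\pm2^\ell$.
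\end{proof}

\begin{lemma}\label{lem:retract}
There is a complex $M^\vee$ of crossingless tangles in degrees $0,\ldots,c$, and there are degree $0$ chain maps
\[ \one\xrightarrow{\ \alpha\ }\br{T}\otimes M^\vee\xrightarrow{\ \beta\ }\one, \]
such that $\beta\alpha=\chi(T)\cdot\mathrm{id}$.
\end{lemma}

\begin{proof}
Bar-Natan's category is pivotal. The dual of a crossingless tangle $a$ is its reflection $\bar a$ in a horizontal line. The structure maps $\alpha_a\colon\one\to a\otimes\bar a$ and $\beta_a\colon a\otimes\bar a\to\one$ are both given by the surface swept out when $a$ is rotated through half a turn about the edge where it meets $\bar a$.

A bounded complex over an additive pivotal category has a dual, formed termwise with the degrees negated, and its dimension is the alternating sum of the dimensions of its terms. Take $M^\vee$ to be the dual of $\br{T}$, with structure maps $\alpha$ and $\beta$. Then
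\[ \beta\alpha=\sum_r(-1)^r\sum_a\beta_a\alpha_a, \]
where $a$ runs over the resolutions of $T$ in degree $r$.

The cobordism $\beta_a\alpha_a$ is obtained by spinning $a$ through a whole turn. If $a$ has a turnback, then it has one with both ends on the axis. This sweeps out an undotted sphere, so $\beta_a\alpha_a=0$. Otherwise $a$ is $\one$ together with some number $\ell'$ of circles. Each circle sweeps out a torus, so $\beta_a\alpha_a=2^{\ell'}\mathrm{id}$. In both cases $\beta_a\alpha_a=\dim\Phi(a)\cdot\mathrm{id}$.
\end{proof}

We combine these lemmas by the filtration argument usually known as the ghost lemma.

\begin{proposition}\label{prop:coherent}
Suppose that $T$ has no turnback. For every $N\geq0$ there is a degree $s$ with
\[ -(2k-2)N-(c+1)(4k-3)<s\leq-(2k-2)N \]
such that $H^s(S)$ is not a free $A$-module.
\end{proposition}

\begin{proof}
Let $C=\tr(P\otimes\br{T}\otimes M^\vee)$. The maps of Lemma \ref{lem:retract} induce $E$-linear maps
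\[ E\cong H^*(\tr P)\xrightarrow{\ \alpha_*\ }H^*(C)\xrightarrow{\ \beta_*\ }H^*(\tr P)\cong E, \]
whose composite is multiplication by $\chi(T)$. This is invertible in $\F$ by Lemma \ref{lem:euler}. So, by Lemma \ref{lem:E}(4), no power of $u_k$ kills the class $z=\alpha_*(1)\in H^0(C)$.

Let $C_r\subseteq C$ be the subcomplex on which the degree in $M^\vee$ is at least $r$, so that $C_0=C$ and $C_{c+1}=0$. The operator $u_k$ acts on the factor $P$, and hence preserves this filtration. The quotient $C_r/C_{r+1}$ is a sum of complexes $\tr(P\otimes\br{T}\otimes b)$, with $b$ crossingless, shifted up by $r$. If $b$ has a turnback, then
\[ \tr(P\otimes\br{T}\otimes b)\cong\tr(b\otimes P\otimes\br{T}) \]
is acyclic. If not, it is a sum of copies of $S$. Thus $H^t(C_r/C_{r+1})$ is a sum of copies of $H^{t-r}(S)$, compatibly with the action of $u_k$.

Suppose that $H^s(S)$ is free throughout the stated range. We claim that $u_k^{N+2r}z$ is represented by a cycle in $C_r$ for each $0\leq r\leq c+1$. This is clear for $r=0$. Given such a cycle $z_r$ with $r\leq c$, its class in $H^*(C_r/C_{r+1})$ lies in a sum of copies of $H^{i}(S)$, where
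\[ i=-(2k-2)(N+2r)-r=-(2k-2)N-r(4k-3). \]
Both $i$ and $i-4k+4$ lie in the stated range, so $u_k^2$ kills this class by Lemma \ref{lem:square}. Hence $u_k^2z_r$ is homologous to a cycle in $C_{r+1}$, which proves the claim.

Taking $r=c+1$ gives $u_k^{N+2c+2}z=0$, a contradiction.
\end{proof}

\begin{remark}
Some input such as Lemma \ref{lem:euler} is needed, because the cancellation that we have excluded does occur for other complexes. For $k=2$, the cone of $u_2$ on $P$ is built from two copies of $P$, and its closure has the Khovanov homology of the Hopf link. This is free over $A$. Here the alternating count of the copies of $P$ is zero.
\end{remark}

\subsection{Proofs of the theorems}\label{subsec:proofs}
Taking mirror images changes the sign of $n$. It dualizes $V(T)$ and the $A$-module $\Kh(L_n;\F)$, and the dual of a finite free $A$-module is free. So it preserves our hypotheses and conclusions, and we may assume that $n\geq0$.

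\begin{proof}[Proof of Theorem \ref{thm:bars}]
Suppose first that $\Delta$ is sharp over $\F$ but not coherent, and that $n\geq3c+3$. By Lemma \ref{lem:nonzero}, $H^m(S)\neq0$ for some $m\geq-c$. By Proposition \ref{prop:turnback} this module is not free. Since $m>-(2k-2)n$, Lemma \ref{lem:stable} gives $\delta^m(L_n;\F)>0$, and Lemma \ref{lem:dictionary} provides a summand $\F[h]/(h)$.

Now suppose that $\Delta$ is coherent. We apply Proposition \ref{prop:coherent} with $N=(3c+3)j$ for each $0\leq j<\lfloor n/(3c+3)\rfloor$. Observe that
\[ (2k-2)(3c+3)-(c+1)(4k-3)=(c+1)(2k-3)\geq1. \]
It follows that the resulting ranges of degrees all lie above $-(2k-2)n$, and that degrees from different ranges differ by at least $2$. By Lemma \ref{lem:stable}, each range contains a degree $s$ with $\delta^s(L_n;\F)>0$. By Lemma \ref{lem:dictionary}, different ranges account for different summands $\F[h]/(h)$. This proves the first claim of (2), and with it the rest of (1). The claim about integral homology follows by taking $\F=\Q$ in Lemma \ref{lem:dictionary}.
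\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
If $\Delta$ is also sharp over $\Q$, we apply Theorem \ref{thm:bars} and Lemma \ref{lem:dictionary}. If it is not, we use Lemmas \ref{lem:stable} and \ref{lem:nonzero}, which hold over every field. They give a degree $m\geq-c$ in which $\Kh^m(L_n;\F_2)\neq0$ and $\Kh^m(L_n;\Q)=0$. The universal coefficient theorem then gives $2$-torsion.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Sharp discs}
The following gives the cases in which our theorems are unconditional.

\begin{proposition}\label{prop:sharp}
The disc $\Delta$ is sharp over every field in each of the following cases.
\begin{enumerate}
\item It is coherent.
\item It is taut.
\item We have $k\leq3$, and no disc with the same boundary meets $L$ transversely in fewer points.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case $V(T)$ has non-zero Euler characteristic, by the computation in Lemma \ref{lem:euler}.

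For the second, Xie and Zhang \cite{XZ} show that the top non-zero degree of the annular instanton homology of $L$ is the minimum of $2g(\Sigma)+|\Sigma\cap L|$. For a taut disc this minimum is $k$. Xie \cite{Xi} gives a spectral sequence, preserving the annular degree, from the complex annular Khovanov homology of the mirror of $L$ to this instanton homology. So $\Delta$ is sharp over $\mathbb{C}$, and hence over every field.

In the third case, a surface $\Sigma$ of positive genus has $2g(\Sigma)+|\Sigma\cap L|\geq2$, and this number has the parity of $k$. So $\Delta$ is taut.
\end{proof}

\subsection{Satellites}
Let $K$ be any knot, with a diagram having $c_0$ crossings and writhe $w$, and let $p\geq2$. The $(p,q)$-cable of $K$ is a member of a coherent twist family. We take $T$ to be the $p$-fold parallel of the cut-open diagram, followed by the braid $(\sigma_1\cdots\sigma_{p-1})^r$, where $0\leq r<p$ is congruent to $q$ modulo $p$. Then $c+1\leq p^2(c_0+1)$. So the cable, whether it is a knot or a link, has a summand $\Q[h]/(h)$ and has $2$-torsion once
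\[ |q-pw|\geq3p^3(c_0+1)+p. \]

More generally, the cube of resolutions shows that $V(TT')\cong V(T)\otimes V(T')$. Suppose that a pattern in the solid torus has a sharp meridional disc, as every pattern of wrapping number $2$ or $3$ does. Since the parallel of a cut-open knot is coherent, the disc remains sharp for the satellite with any companion. Our theorems therefore apply to all but finitely many framings of that satellite.

\subsection{Colored homology}
If $T$ is the $k$-fold parallel of a cut-open diagram of a knot $K$, then $S$ is the Cooper-Krushkal complex of $K$ with color $k$. In this setting there are no exceptions at all.

\begin{proposition}
For every knot $K$ and every $k\geq2$, the integral $k$-colored Khovanov homology of $K$ has $2$-torsion in infinitely many homological degrees, and the gaps between these degrees are bounded.
\end{proposition}

\begin{proof}
Proposition \ref{prop:coherent} gives infinitely many degrees $s$, with bounded gaps, in which $H^s(S)$ is not free when $\F=\Q$. For each such $s$, apply Lemmas \ref{lem:stable} and \ref{lem:dictionary} with $n$ large. They show that $H^s(S)$ has larger dimension over $\F_2$ than over $\Q$. So there is $2$-torsion in degree $s$ or $s+1$.
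\end{proof}

\subsection{A conjecture on exceptional members}
Some members of a twist family can be torsion-free. The torus links $T(2,2n)$ form a coherent family containing three forests of unknots, namely the unlink and the two Hopf links.

Our method has two limitations. If $\Delta$ is not sharp then $S$ is acyclic and tells us nothing. Also, our bound on the number of exceptions depends on $c$, and we do not expect the true number to do so.

\begin{conjecture}
There is a constant $B$ with the following property. If $k\geq2$ is minimal among discs with boundary $\partial\Delta$, then at most $B$ members of the twist family of $(L,\Delta)$ have no $2$-torsion in their Khovanov homology.
\end{conjecture}

\end{document}
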